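\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\frg}{\mathfrak g}\newcommand{\frh}{\mathfrak h}
\newcommand{\frp}{\mathfrak p}\newcommand{\fru}{\mathfrak u}
\newcommand{\frs}{\mathfrak s}\newcommand{\frb}{\mathfrak b}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\an}{\mathrm{an}}\newcommand{\alg}{\mathrm{alg}}
\newcommand{\adm}{\mathrm{adm}}
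\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lift}{Lift}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[From $D(\frg,P)$-modules to representations and back]{From $D(\frg,P)$-modules to locally analytic representations and back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a $p$-adic reductive group $G$. Agrawal and Strauch attach an admissible locally analytic representation of $G$ to a module in the thick category $\cO$ and a strongly admissible smooth representation of $P$. We extend their construction to an exact functor on all $D(\frg,P)$-modules, determine when its values are admissible, and prove the change of parabolic formula without strong admissibility. This works for any cocompact subgroup of any locally analytic group. We then show that the functor is an anti-equivalence from a thick category $\cO$ with locally analytic coefficients onto a Serre subcategory of the equivariant sheaves on $G/P$. Finally, we show that the original tensor product formula cannot be kept: if $P\neq G$, then $D(G)$ is flat neither over $D(\frg,P)$ nor over its closure, and none of these three rings is coherent.
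\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be the group of $F$-points of a connected reductive group over a finite extension $F$ of $\mathbb Q_p$, and let $P$ be a parabolic subgroup with Levi factor $L$. Write $D(G)$ for the locally analytic distribution algebra, and $D(\frg,P)$ for its subring generated by $D(P)$ and the Lie algebra $\frg$. For split $G$, Orlik and Strauch \cite{OS} constructed admissible representations $\cF^G_P(M,V)$ from a module $M$ in the category $\cO^\frp_\alg$ and a smooth admissible representation $V$ of $L$. The construction was extended to general weights in \cite{OS2} and to non-split groups in \cite[appendix A]{AH}.

Agrawal and Strauch \cite{AS} treat the extension closure $\cO^{\frp,\infty}_\alg$ of $\cO^\frp_\alg$. They use a logarithm on a maximal torus to turn $M$ into a $D(\frg,P)$-module $\Lift(M,\log)$, and they define $\cF^G_{P,\log}(M,V)$ as the dual of
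\begin{equation}\tag{$*$}\label{tensor}
D(G)\otimes_{D(\frg,P)}X,\qquad X=\Lift(M,\log)\otimes V'.
\end{equation}
Their main theorem says that, for $V$ smooth and \emph{strongly} admissible, this module is coadmissible, exact in $M$ and $V$, and compatible with enlarging $P$.

Our first aim is to remove the hypotheses on $G$, $P$ and $X$. Let $H$ be a closed subgroup of an arbitrary locally $F$-analytic group $G$, and let $X$ be an abstract $D(\frg,H)$-module. In place of \eqref{tensor} we use the space of solutions
\[
\cF^G_H(X)=\{\phi\in\Hom_{D(\frg,H)}(X,C^\an(G)):\ \phi(X)\text{ is uniformly analytic}\}.
\]
The condition means that the functions $\phi(x)$ have, locally on $G$, a common radius of convergence. We say that $X$ is \emph{of finite type} if it becomes finitely generated over each Banach completion of the distribution algebra of each compact open subgroup (definition \ref{finite-type}).

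\begin{mainthm}\label{A}
Let $G$ be a locally $F$-analytic group and $H$ a closed subgroup. In (ii) and (iii), assume that $G/H$ is compact.
\begin{enumerate}[(i)]
\item (Theorem \ref{exactness}) The functor $\cF^G_H$ is exact on the category of all $D(\frg,H)$-modules. It is nonzero on every module which contains a nonzero coadmissible $D(H)$-module.
\item (Theorem \ref{admissibility}) $\cF^G_H(X)$ is an admissible representation if and only if $X$ is of finite type. The modules of finite type form a Serre subcategory, which contains every module generated by a coadmissible $D(H)$-module. If $D(G)\otimes_{D(\frg,H)}X$ is coadmissible, then $\cF^G_H(X)$ is its dual.
\item (Theorem \ref{change}) If $H\subseteq Q\subseteq G$, then $\cF^G_H(X)=\cF^G_Q(D(\frg,Q)\otimes_{D(\frg,H)}X)$ for all $X$. Moreover,
\[ \cF^G_H(M\otimes V')=\cF^G_Q\big(M\otimes(\ind_H^QV)'\big) \]
for every smooth admissible representation $V$ of $H$ and every finitely generated $\frg$-module $M$ with a compatible locally finite dimensional action of $Q$.
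\end{enumerate}
\end{mainthm}

By (ii), our functor extends that of \cite{AS}. Our second aim is a converse, which describes the image. The space $\cF^G_P(X)$ is a module over the ring $C^\infty(G/P)$ of locally constant functions. It is therefore the space of global sections of an equivariant sheaf on $G/P$. We write $\Sh(G/P)$ for the abelian category of admissible representations equipped with such a structure.

Fix a central element $z\in L$ as in \ref{setup}. Let $W$ range over the admissible \emph{locally analytic} representations of $L$ on which $z$ satisfies a polynomial equation; any $W$ with a central character qualifies. We define a category $\cO^P_\adm$ by forming subquotients and extensions of the modules $U(\frg)\otimes_{U(\frp)}W'$ (definition \ref{cat-O}). We let $\cS^P$ be the smallest subcategory of $\Sh(G/P)$ which contains the $\Ind_P^GW$ and is closed under subquotients and extensions.

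\begin{mainthm}\label{B}
Let $G$ be connected reductive, not necessarily split, and let $P$ be parabolic.
\begin{enumerate}[(i)]
\item (Theorem \ref{equivalence}) $\cF^G_P$ is an anti-equivalence from $\cO^P_\adm$ onto $\cS^P$. A quasi-inverse sends $\Pi$ to the space of $z$-finite functionals on $\Pi$ which are supported at the base point of $G/P$.
\item (Corollary \ref{logs}) Let $G$ be split, let $B$ be a Borel subgroup, and fix a logarithm. In $\Sh(G/B)$, every iterated extension of subquotients of principal series induced from locally algebraic characters embeds into some $\cF^G_{B,\log}(M,V)$ with $\dim V<\infty$.
\end{enumerate}
\end{mainthm}

The sheaf structure is essential here. Agrawal and Strauch show, using Breuil's representations $\Sigma(k,\mathscr L)$, that the image of their functor is not closed under subquotients of representations.

The simplest conceivable form of theorem \ref{A}(i) would say that $D(G)$ is flat over $D(\frg,P)$. In part II of \cite{AS} it is left open whether the closure $D(G)_H$ of $D(\frg,H)$ is coherent for compact $G$, and it is observed that this would make $D(G)$ flat over $D(G)_H$. We show that all of these statements fail.

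\begin{mainthm}\label{C}
Let $G$ be connected reductive and let $P\neq G$ be parabolic.
\begin{enumerate}[(i)]
\item (Corollary \ref{reductive-failure}) $D(G)$ is not flat over $D(\frg,P)$ or over $D(G)_P$, and none of the rings $D(\frg,P)$, $D(G)_P$, $D(G)$ is coherent. The same holds for $(G_0,G_0\cap P)$ in place of $(G,P)$, for every compact open subgroup $G_0$.
\item (Proposition \ref{strong}) If $M\neq0$ and $V$ is smooth and admissible, then \eqref{tensor} is coadmissible only if $V$ is strongly admissible.
\end{enumerate}
\end{mainthm}

Theorem \ref{A} rests on the fact that the Banach completions of $D(G_0)$ \emph{are} flat over $D(\frg,G_0\cap H)$. For $H=1$, flatness and nonvanishing are essentially due to Schmidt and Strauch \cite[section 3]{ScSt}; see also \cite{ABW}. We adapt the filtration method used there, which goes back to Berthelot \cite{Be} and Emerton \cite[section 5.3]{Em}. Exactness on finitely presented modules is stated in part II of \cite{AS}. The argument there uses an isomorphism $U_r(\frg)\otimes_{U(\frg)}X\cong D_r(G)_H\otimes_{D(\frg,H)}X$, in the notation of that paper, which does not hold for all $X$. Indeed, for $X=D^\infty(H)$ with $H$ compact and infinite, the left side is $X$ and the right side is finite dimensional. We do not use this isomorphism.

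The closest precedent for theorem \ref{B} is Schmidt's equivalence \cite{Sc} between $\cO^\frp$ and a category of weight modules over the Arens--Michael envelope of $U(\frg)$. It builds on the work of F\'eaux de Lacroix \cite{Fe}, from which we take the idea of recovering a closed submodule from its eigenvectors. Orlik \cite{Or} studies a Casselman--Jacquet functor which is close to a section of $\cF^G_P$. For equivariant $\mathcal D$-modules, induction from cocompact subgroups is due to Ardakov \cite{Ar2}; it is shown to be right exact, and compared with $\cF^G_P$, in \cite{ArS}. Objects of $\Sh(G/P)$ are analogues of Mackey's systems of imprimitivity and of Colmez's sheaves on $\mathbb P^1(\mathbb Q_p)$ \cite{Co}. We do not know whether every simple object of $\Sh(G/P)$ lies in $\cS^P$.

\subsection*{Structure of the paper}
Part I constructs the functor and proves theorems \ref{A}, \ref{B} and \ref{C}(ii). Part II contains the ring theory, namely the flatness theorem needed in part I and the proof of theorem \ref{C}(i). It depends only on section \ref{prelim}.

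\subsection*{Notation}
Coefficients lie in a finite extension $E$ of $F$, with ring of integers $\mathscr O_E$ and uniformizer $\varpi$. Valuations are normalized so that $p$ has valuation $1$. Groups are locally $F$-analytic, subgroups are closed locally $F$-analytic subgroups, and Lie algebras are denoted by fraktur letters. We write $U(\frg)$ for $U(\frg\otimes_FE)$. Modules are left modules, coherence means left coherence, and flatness of a ring extension refers to the right module structure.

``Admissible'' means admissible locally analytic in the sense of \cite{ST}. The strong dual $V'$ of a representation carries the contragredient action. The algebra $D(G)$ acts on $C^\an(G)$ by $(\mu f)(g)=\mu(f(g\,\cdot))$. This commutes with the action of $G$ by left translation.

\part*{Part I}

\section{Preliminaries}\label{prelim}

This section fixes notation and collects standard facts. Let $H$ be a subgroup of a locally analytic group $G$.

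\subsection{Coadmissible modules}
We use the following results of \cite[sections 2, 3 and 6]{ST} without further comment. Finitely generated modules over a noetherian Banach algebra have a canonical Banach topology, for which all submodules are closed and all homomorphisms are continuous.

If $D=\varprojlim D_n$ is a Fr\'echet--Stein algebra, then each $D_n$ is flat over $D$. The coadmissible modules are the limits $\cM=\varprojlim\cM_n$ of finitely generated $D_n$-modules with $D_n\otimes_{D_{n+1}}\cM_{n+1}=\cM_n$. In this situation $\cM_n=D_n\otimes_D\cM$, and $\cM$ has dense image in $\cM_n$. A submodule of $\cM$ is coadmissible if and only if it is closed, and finitely generated submodules are closed. Coadmissible modules are stable under kernels and cokernels, and, by the five lemma, under extensions. Duality is an anti-equivalence between admissible representations and coadmissible $D(G)$-modules.

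\subsection{Banach algebras of distributions}

\begin{definition}
A \emph{frame} consists of a compact open subgroup $G_0\subseteq G$ and an $\Ad(G_0)$-stable $\mathscr O_F$-lattice $\cL\subseteq\frg$ with $[\cL,\cL]\subseteq p^2\cL$, subject to the following condition. The exponential identifies $\cL$, with its Campbell--Hausdorff group law, $G_0$-equivariantly with an open normal subgroup of $G_0$, and $H\cap\exp(\cL)=\exp(\frh\cap\cL)$.
\end{definition}

Every $G_0$ belongs to a frame: multiply any stable lattice by a large power of $p$.

\begin{para}
Fix a frame. For $n\geq1$ put $G_n=\exp(p^{n+2}\cL)$, and for $n\ge0$ put $H_n=H\cap G_n$. Let $U_n^\circ$ be the $p$-adic completion of $\mathscr O_E\otimes U(p^n\cL)$, and let $U_n=U_n^\circ[1/p]$. The map $\exp(y)\mapsto e^y=\sum y^k/k!$ is a homomorphism $G_n\to U_n^\times$. Let
\[ D_n=U_n\rtimes_{G_n}G_0=\bigoplus_{g\in G_0/G_n}\delta_gU_n \]
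be the quotient of the skew group ring $U_n\rtimes G_0$ by the relations $\delta_{\exp y}=e^y$ for $y\in p^{n+2}\cL$. It is a noetherian Banach algebra. The same construction for $(H_0,\frh\cap\cL)$ gives an algebra $D_n(H)$, and we have closed subalgebras
\[ D_n(H)\ \subseteq\ B_n:=\bigoplus_{h\in H_0/H_n}\delta_hU_n\ \subseteq\ D_n=\bigoplus_{g\in G_0/G_nH_0}\delta_gB_n. \]
The map $G_0\to D_n$, $g\mapsto\delta_g$, is locally analytic, and its image spans a dense subspace. It therefore induces a continuous homomorphism $D(G_0)\to D_n$, and it identifies $C_n:=D_n'$ with a $D(G_0)$-submodule of $C^\an(G_0)$. Here $C_n$ is a $D_n$-module by $(af)(b)=f(ba)$.
\end{para}

\begin{lemma}\label{levels}
\begin{enumerate}[(a)]
\item Functions in $C_n$ are rigid analytic on the cosets of $G_n$, and all such functions lie in $C_{n+2}$. Moreover, $D(G_0)=\varprojlim D_n$ is a Fr\'echet--Stein presentation.
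\item We have $\Hom_{D_n}(N,C_n)=N'$ for every finitely generated $D_n$-module $N$. The $D_n$-module $C_n$ is injective, and every nonzero $D_n$-module has a nonzero map to it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is well known; compare \cite[section 5.3]{Em} and \cite[section 6]{Ar}. Let $O_n$ be the Banach space of functions which are rigid analytic on the cosets of $G_n$. The map $g\mapsto\delta_g\in D_n$ is rigid analytic on these cosets. This gives $C_n\subseteq O_n$ and a map $O_n'\to D_n$. Elements of $p^{n+2}\cL$ act on $O_n$ with norm at most $1$. By Taylor's formula, this gives $O_n\subseteq C_{n+2}$ and a map $D_{n+2}\to O_n'$. Hence $D(G_0)=\varprojlim O_n'=\varprojlim D_n$.

The ring $U_n\rtimes_{G_{n+1}}G_0$ is flat over $D_{n+1}$, because $U_n$ is flat over $U_{n+1}$ \cite[section 3]{ScSt}. In this ring the elements $e^{-y}\delta_{\exp y}$, for $y\in p^{n+2}\cL$, form a finite group. Its averaging idempotent is central and cuts out $D_n$. So $D_n$ is flat over $D_{n+1}$.

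(b) A functional $\ell\in N'$ corresponds to the map $x\mapsto(b\mapsto\ell(bx))$. The other assertions follow from the Hahn--Banach theorem and Baer's criterion.
\end{proof}

\begin{definition}
A subset $\Sigma\subseteq C^\an(G)$ is \emph{uniformly analytic} if each point of $G$ has a chart on which all members of $\Sigma$ are given by convergent power series.
\end{definition}

By lemma \ref{levels}(a), this means that for each $g\in G$ there is an $n$ with $f(g\,\cdot)|_{G_0}\in C_n$ for all $f\in\Sigma$. The property passes to left and right translates of $\Sigma$, and to the $D(G_0)$-module generated by $\Sigma$.

\subsection{The algebra \texorpdfstring{$D(\frg,H)$}{D(g,H)}}

\begin{para}\label{pbw}
Let $D(\frg,H)$ be the subring of $D(G)$ generated by $\frg$ and $D(H)$, and put $A_0=D(\frg,H_0)$. Let $y_1,\dots,y_r$ be a basis of a complement of $\frh\cap\cL$ in $\cL$, and write $y^\alpha$ for the ordered monomials. Then
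\[ D(\frg,H)=\bigoplus_\alpha D(H)y^\alpha=\bigoplus_\alpha y^\alpha D(H). \]
Indeed, the monomials span because $\frg D(H)=D(H)\frg$ (\cite[lemma 3.5]{OS}, \cite[part II]{AS}). They are independent because they are independent over $D_n(H)$ in every $D_n$, by the Poincar\'e--Birkhoff--Witt theorem.

In particular, $D(\frg,H)$ is free over $A_0$ on either side, with a basis of coset representatives for $H_0$ in $H$. We write $D(G_0)_{H_0}$ for the closure of $A_0$ in $D(G_0)$; it maps into each $B_n$. The algebra of distributions supported on $H$ is $D(G)_H=\bigoplus_{h\in H/H_0}\delta_hD(G_0)_{H_0}$ \cite[section 1.2]{Ko}.
\end{para}

\section{Globalization functor}

\subsection{Definition and exactness}

\begin{definition}
For a $D(\frg,H)$-module $X$, let $\cF(X)=\cF^G_H(X)$ be the space of $D(\frg,H)$-linear maps $X\to C^\an(G)$ with uniformly analytic image. The group $G$ acts on it by left translation. Given a frame, we put $X_n=D_n\otimes_{A_0}X$, and we let $\cF(X)_{G_0}$ be the subspace of maps whose values are supported on $G_0H$.
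\end{definition}

\begin{lemma}\label{local}
There are natural $G_0$-equivariant isomorphisms
\begin{gather*}
\cF(X)=\prod_{g\in G_0\backslash G/H}g\cdot\cF(X)_{g^{-1}G_0g},\\
\cF(X)_{G_0}=\cF^{G_0}_{H_0}(X)=\varinjlim_n\Hom_{D_n}(X_n,C_n).
\end{gather*}
The transition maps in the limit are injective.
\end{lemma}

\begin{proof}
The first formula expresses the decomposition of $G$ into the open sets $G_0gH=g(g^{-1}G_0g)H$. For the second, note that
\[ C^\an(G_0H)=\prod_{h\in H_0\backslash H}C^\an(G_0h)=\Hom_{A_0}(D(\frg,H),C^\an(G_0)) \]
by \ref{pbw}. So an $A_0$-linear map $\phi:X\to C^\an(G_0)$ extends uniquely to a $D(\frg,H)$-linear map into $C^\an(G_0H)$, by the formula $\phi(x)(gh)=\phi(\delta_hx)(g)$. This formula shows that the extension has uniformly analytic image if and only if $\phi(X)\subseteq C_n$ for some $n$. Finally, $\Hom_{A_0}(X,C_n)=\Hom_{D_n}(X_n,C_n)$.
\end{proof}

\begin{theorem}\label{exactness}
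The functor $\cF$ is exact. If $X$ contains a nonzero coadmissible $D(H_0)$-module, then $\cF(X)\neq0$.
\end{theorem}

\begin{proof}
The functor $X\mapsto X_n$ is exact by theorem \ref{flatness}, and $C_n$ is injective. So exactness follows from lemma \ref{local}. Under the stated hypothesis, $D_n(H)\otimes_{D(H_0)}X\neq0$ for some $n$, since $D_n(H)$ is flat over $D(H_0)$. Then some $X_m$ is nonzero by proposition \ref{nonvanishing}, and lemma \ref{levels}(b) applies.
\end{proof}

\subsection{Admissibility}
For the rest of part I we assume that $G/H$ is compact.

\begin{definition}\label{finite-type}
A $D(\frg,H)$-module $X$ is \emph{of finite type} if $X_n$ is finitely generated over $D_n$ for every frame and every $n$.
\end{definition}

The evaluation functionals $\phi\mapsto\phi(x)(g)$ separate the points of $\cF(X)$. By the closed graph theorem, $\cF(X)$ has at most one topology of compact type for which they are continuous. We say that $\cF(X)$ is \emph{admissible} if this topology exists and makes $\cF(X)$ an admissible representation. In that case, evaluation at $1\in G$ is a $D(\frg,H)$-linear map $X\to\cF(X)'$. We denote its $D(G)$-linear extension by
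\[ \iota:D(G)\otimes_{D(\frg,H)}X\to\cF(X)'. \]

\begin{theorem}\label{admissibility}
\begin{enumerate}[(a)]
\item The modules of finite type form a Serre subcategory. It contains every module which is generated by the image of a coadmissible $D(K)$-module, for a compact open subgroup $K\subseteq H$.
\item $\cF(X)$ is admissible if and only if $X$ is of finite type. In this case $(\cF(X)_{G_0})'=\varprojlim X_n$.
\item If $D(G)\otimes_{D(\frg,H)}X$ is coadmissible, then $X$ is of finite type and $\iota$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first claim holds because $X\mapsto X_n$ is exact and $D_n$ is noetherian. For the second, fix a frame. Restricting the given module to $K\cap H_0$ and inducing it to $H_0$, we find a coadmissible $D(H_0)$-module $N$ whose image generates $X$ over $D(\frg,H)$.

Suppose first that the image of $N$ generates $X$ over $U(\frg)$. Then $X_n$ is a quotient of $D_n\otimes_{D_n(H)}(D_n(H)\otimes_{D(H_0)}N)$, which is finitely generated. This is the meaning of ``generated'' in (a): \emph{generation is over $U(\frg)$}. When the image is stable under $D(H)$, as in theorem \ref{A}, generation over $U(\frg)$ and over $D(\frg,H)$ are the same by \ref{pbw}.

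(b) Suppose $X$ is of finite type. Then $\varprojlim X_n$ is coadmissible, and its dual $\varinjlim X_n'$ is $\cF(X)_{G_0}$ by lemmas \ref{levels}(b) and \ref{local}. Since $G_0\backslash G/H$ is finite, $\cF(X)$ is an admissible representation of $G_0$ with continuous evaluation functionals. By uniqueness of the topology, every element of $G$ acts continuously. So $\cF(X)$ is admissible.

Conversely, suppose $\cF(X)$ is admissible, and fix a frame. The subspace $\cF(X)_{G_0}$ is closed, so its dual $\cM$ is coadmissible. Let $Z\subseteq X$ be a finitely generated $A_0$-submodule. It is of finite type for $(G_0,H_0)$ by (a). The map $\cF^{G_0}_{H_0}(X)\to\cF^{G_0}_{H_0}(Z)$ is surjective by theorem \ref{exactness}, and continuous by the closed graph theorem. Dualizing gives embeddings $Z_n\to D_n\otimes_{D(G_0)}\cM$ which are compatible as $Z$ varies. Thus $X_n=\varinjlim_ZZ_n$ embeds into a noetherian module.

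(c) We have $D(G)=\bigoplus_gD(G_0gH)$ and $D(G_0H)=D(G_0)\otimes_{A_0}D(\frg,H)$. So, for every frame, $D(G_0)\otimes_{A_0}X$ is a direct summand of the source of $\iota$, and hence is coadmissible. This says that the $X_n$ are finitely generated and that $D(G_0)\otimes_{A_0}X\to\varprojlim X_n$ is bijective. The map $\iota$ is the direct sum of translates of these maps for the groups $g^{-1}G_0g$.
\end{proof}

\subsection{Induced representations and smooth coefficients}

For an admissible representation $W$ of $H$, let $\Ind_H^GW$ be the space of $f\in C^\an(G,W)$ with $f(gh)=h^{-1}f(g)$, and put
\[ \Delta(W)=D(\frg,H)\otimes_{D(H)}W'=U(\frg)\otimes_{U(\frh)}W'. \]

\begin{lemma}\label{induction}
The map $f\mapsto(\ell\mapsto\ell\circ f)$ identifies $\Ind_H^GW$ with the space of $D(H)$-linear maps $W'\to C^\an(G)$ with uniformly analytic image. Hence $\cF(\Delta(W))=\Ind_H^GW$.
\end{lemma}

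\begin{proof}
Locally, $f$ is a convergent power series with values in a Banach space mapping continuously to $W$. So $\ell\mapsto\ell\circ f$ is continuous and has uniformly analytic image. It is $H$-equivariant, hence $D(H)$-linear, since the Dirac distributions span a dense subspace of $D(H)$.

Conversely, a map $\phi$ as in the statement gives, on each coset $gG_0$, a $D(H_0)$-linear map $W'\to C_n$ for some $n$. This factors through a $D_n(H)$-linear, hence continuous, map on the Banach module $N=D_n(H)\otimes_{D(H_0)}W'$. Its transpose sends $\delta_k\in D_n$ to an element $f(gk)\in N'\subseteq W$. The function $f$ is locally analytic because $k\mapsto\delta_k$ is. We have $\phi(\ell)=\ell\circ f$, and equivariance of $\phi$ gives $f\in\Ind_H^GW$.
\end{proof}

\begin{para}\label{functions}
Let $\cO^{H,\infty}$ be the category of finitely generated $U(\frg)$-modules $M$ with an action of $H$ such that:
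\begin{itemize}
\item $M$ is a union of finite dimensional locally analytic representations $M_i$ of $H$;
\item the two actions of $\frh$ agree, and $h(ym)=\Ad(h)(y)(hm)$ for $h\in H$ and $y\in\frg$.
\end{itemize}
For instance, $\Lift(M,\log)\in\cO^{P,\infty}$. Let $V$ be a smooth admissible representation of $H$, with its finest locally convex topology. Then $M\otimes V'$ is a $D(\frg,H)$-module, with $\frg$ acting on the first factor \cite[part II]{AS}. It is the union of the duals of the representations $M_i'\otimes V$, which are admissible \cite[proposition 6.1.5]{Em}. Since some $M_i$ generates $M$, the module $M\otimes V'$ is of finite type.

Applying lemma \ref{induction} to each $M_i'\otimes V$ identifies $\cF(M\otimes V')$ with the space of $\frg$-linear maps
\begin{equation}\label{model}
\Phi:M\to C^\an(G,V)\quad\text{with}\quad\Phi(hm)(g)=h\,\Phi(m)(gh)\quad(h\in H).
\end{equation}
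Here uniform analyticity is automatic, because $M$ is finitely generated. Note that functions in $C^\an(G,V)$ locally take values in finite dimensional subspaces.
\end{para}

\begin{proposition}\label{strong}
Suppose that $H$ is not open, that $0\neq M\in\cO^{H,\infty}$, and that $V$ is smooth and admissible. If $D(G)\otimes_{D(\frg,H)}(M\otimes V')$ is coadmissible, then $V$ is strongly admissible. That is, $V$ embeds $H_0$-equivariantly into $C^\infty(H_0)^r$ for some $r$.
\end{proposition}

\begin{proof}
As in the proof of theorem \ref{admissibility}(c), we may assume $G=G_0$. Write $V=\bigoplus_\sigma\sigma^{m_\sigma}$ with $\sigma$ irreducible. Put $K_\sigma=\End_H(\sigma')$ and $\cM_\sigma=\cF(M\otimes\sigma')'$. The space $\cF(M\otimes\sigma')$ is nonzero by theorem \ref{exactness}. For every $n$ it is a direct sum of $[G:G_nH]$ translates of one subspace. Hence $\cM_\sigma$ has infinite dimension over the division algebra $K_\sigma$.

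By \eqref{model}, $\cF(M\otimes V')=\bigoplus_\sigma\cF(M\otimes\sigma')^{m_\sigma}$. By uniqueness of the topology, its dual is $\prod_\sigma\cM_\sigma^{m_\sigma}$. Choose an element of this product whose $m_\sigma$ components in $\cM_\sigma$ are $K_\sigma$-linearly independent for each $\sigma$. By theorem \ref{admissibility}(c) it equals $\iota(\sum_{i=1}^r\mu_i\otimes x_i\otimes\ell_i)$ for some $\mu_i\in D(G)$, $x_i\in M$ and $\ell_i\in V'$. Its components in $\cM_\sigma$ then lie in $\sum_i\iota(\mu_i\otimes x_i\otimes\sigma')$. So $m_\sigma\leq r\dim_{K_\sigma}\sigma'$, and the right side is the multiplicity of $\sigma$ in $C^\infty(H)^r$.
\end{proof}

\subsection{Change of subgroup}

\begin{theorem}\label{change}
Let $H\subseteq Q\subseteq G$. There are natural isomorphisms
\[ \cF^G_H(X)=\cF^G_Q(D(\frg,Q)\otimes_{D(\frg,H)}X),\qquad
\cF^G_H(M\otimes V')=\cF^G_Q(M\otimes(\ind_H^QV)') \]
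for all $D(\frg,H)$-modules $X$, all $M\in\cO^{Q,\infty}$, and all smooth admissible representations $V$ of $H$.
\end{theorem}

\begin{proof}
Write $Q=\bigcup_iQ_0q_iH$ with finitely many $q_i$, where $Q_0=Q\cap G_0$. If $\phi\in\cF^G_H(X)$, the image of its $D(\frg,Q)$-linear extension is $\sum_iD(\frg,Q_0)\delta_{q_i}\phi(X)$. This is uniformly analytic, which proves the first formula.

Realize $\ind_H^QV$ as the locally constant functions $f:Q\to V$ with $f(hq)=hf(q)$. It is admissible because $H\backslash Q$ is compact. In terms of \eqref{model}, evaluation at $1\in Q$ maps the right side of the second formula to the left side. By $Q$-equivariance, a preimage of $\Phi$ can only be
\[ \tilde\Phi(m)(g)(q)=\Phi(qm)(gq^{-1}). \]
This expression is locally analytic in $(g,q)$. Its derivatives in $q$ vanish since $\Phi$ is $\mathfrak q$-linear, so it is locally independent of $q$. Replacing $q$ by $hq$ multiplies it by $h$. As $H\backslash Q$ is compact, it follows that $\tilde\Phi(m)\in C^\an(G,\ind_H^QV)$.

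The $Q$-equivariance of $\tilde\Phi$ is immediate. Its $\frg$-linearity follows from $q(ym)=\Ad(q)(y)(qm)$ and $gq^{-1}\exp(\Ad(q)y)=g\exp(y)q^{-1}$. Thus evaluation is bijective. It is a topological isomorphism by uniqueness of the topology.
\end{proof}

\section{Equivariant sheaves}

\begin{definition}
An \emph{admissible sheaf} on $G/H$ is an admissible representation $\Pi$ of $G$ with a unital action of $C^\infty(G/H)$ by continuous operators, such that $g(fv)=(gf)(gv)$. With continuous maps respecting both actions, these form an abelian category $\Sh(G/H)$. Let $o\in G/H$ be the base point. The \emph{costalk} of $\Pi$ is
\[ \Pi'_o=\{\mu\in\Pi':\ \mu(fv)=f(o)\mu(v)\text{ for all }f\text{ and }v\}. \]
\end{definition}

Let $1_n$ be the characteristic function of $G_no$, acting on $\Pi'$ by transposition. Then $\Pi'_o=\bigcap_n1_n\Pi'$. Each $1_n\Pi'$ is closed and $G_n$-stable, hence $\frg$-stable. The intersection is closed and $H$-stable, hence $D(H)$-stable. So $\Pi'_o$ is a Fr\'echet space and a $D(\frg,H)$-module.

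If $X$ is of finite type, multiplication of functions makes $\cF(X)$ an admissible sheaf. We write $\widehat X=\cF(X)'_o$.

\begin{proposition}\label{costalk}
\begin{enumerate}[(a)]
\item The functor $\Pi\mapsto\Pi'_o$ is exact and faithful.
\item If $X$ is of finite type, then $\widehat X=\varprojlim B_n\otimes_{A_0}X$, and $X$ has dense image in $\widehat X$.
\item If $X$ is of finite type, then $\Hom_{\Sh}(\Pi,\cF(X))=\Hom_{D(\frg,H)}(X,\Pi'_o)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $\cM_n=D_n\otimes_{D(G_0)}\Pi'=U_n\otimes_{D(G_n)}\Pi'$. A $G_n$-invariant function on $G/H$ acts $D(G_n)$-linearly on $\Pi'$, so it acts on $\cM_m$ for all $m\geq n$. The Banach spaces $Y_n=1_n\cM_n$ are exact functors of $\Pi$, and they form an inverse system with limit $\Pi'_o$.

We claim that $Y_{n+1}$ has dense image in $Y_n$. The closure of the image is stable under $\frg$, hence under $U_n$, hence under $G_n$. So it contains the image of $\sum_{g\in G_n}\delta_gY_{n+1}=1_n\cM_{n+1}$, which is dense in $Y_n$. This proves the claim.

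By the topological Mittag-Leffler theorem, $\Pi\mapsto\Pi'_o$ is exact and $\Pi'_o$ has dense image in each $Y_n$. If $\Pi'_o=0$, then all $Y_n$ vanish. Translating by $G_0$, we see that the characteristic function of $G_0o$ kills every $\cM_n$, and so kills $\Pi$. Translating by $G$ gives $\Pi=0$.

(b) For $\Pi=\cF(X)$, the part of $\cM_n$ over $G_0o$ is
\[ X_n=\bigoplus_{g\in G_0/G_nH_0}\delta_gB_n\otimes_{A_0}X. \]
An element $\phi\in X_n'$ kills the summand of index $g$ if and only if all $\phi(x)$ vanish on $gG_nH_0$, because the Dirac distributions of $G_nH_0$ span a dense subspace of $B_n$. Hence $Y_n=B_n\otimes_{A_0}X$. The density statement holds since $A_0$ has dense image in $B_n$.

(c) Given $\psi:X\to\Pi'_o$ and $v\in\Pi$, put $\phi_v(x)(g)=\langle\delta_g\psi(x),v\rangle$. Each $g^{-1}v$ is a continuous functional on some $\cM_n$, so $\phi_v(X)$ is uniformly analytic. The map $v\mapsto\phi_v$ commutes with $G$ and with $C^\infty(G/H)$, and it is continuous by the closed graph theorem. The inverse construction sends a morphism $\alpha$ to the map $\psi$ with $\psi(x)(v)=\alpha(v)(x)(1)$.
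\end{proof}

\section{The category \texorpdfstring{$\cO^P_\adm$}{O P adm}}

\subsection{Definition}

\begin{para}\label{setup}
Let $G$ be the group of $F$-points of a connected reductive group, and let $P=LU$ be a parabolic subgroup. Choose a cocharacter $\nu$ over $F$ whose grading $\frg=\bigoplus\frg_i$ satisfies $\frp=\bigoplus_{i\geq0}\frg_i$ and $\mathfrak l=\frg_0$. Put $\fru^-=\bigoplus_{i<0}\frg_i$ and $z=\nu(p)^{-1}$. Then $z$ is central in $L$, and it acts by $p^k$ on the part $U(\fru^-)_k$ of degree $-k$. For $g\in P$, the sequence $z^{-j}gz^j$ converges as $j\to+\infty$.

An admissible representation $W$ of $L$ is \emph{$z$-finite} if it is killed by a nonzero polynomial in $z$. We regard it as a representation of $P$ by inflation.

For $c\in\mathbb Z$, let $\cP_c$ be the multiplicative set of nonzero polynomials over $E$ all of whose roots have valuation less than $c$. For an $E[z^{\pm1}]$-module $X$, let $X_{<c}$ be the set of elements killed by $q(z)$ for some $q\in\cP_c$. Then $\bigcup_cX_{<c}$ is the set of $z$-finite vectors.
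\end{para}

\begin{definition}\label{cat-O}
Let $\widetilde\cO$ be the Serre subcategory of $D(\frg,P)$-modules generated by the $\Delta(W)$ with $W$ $z$-finite. Let $\cO^P_\adm$ be the full subcategory of those $X\in\widetilde\cO$ for which every $X_{<c}$ is a coadmissible $D(L)$-module. Let $\cS^P$ be the Serre subcategory of $\Sh(G/P)$ generated by the $\Ind_P^GW$ with $W$ $z$-finite.
\end{definition}

Objects of a generated Serre subcategory are those with a finite filtration by subquotients of the generators. The element $z$ acts locally finitely on objects of $\widetilde\cO$, so $X\mapsto X_{<c}$ is exact on $\widetilde\cO$. Hence $\cO^P_\adm$ is abelian and closed under extensions. By theorems \ref{exactness} and \ref{admissibility} and lemma \ref{induction}, $\cF$ maps $\widetilde\cO$ to $\cS^P$.

\subsection{Slope decompositions}

The following is a variant of the slope decompositions of Ash and Stevens \cite{AsSt}.

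\begin{definition}
The costalk $Y$ of an admissible sheaf on $G/P$ is \emph{good} if the following conditions hold.
\begin{enumerate}[(S1)]
\item For each $c$, the space $Y_{<c}$ is killed by a single element of $\cP_c$. It has a $z$-stable complement $Y_{\geq c}$ on which $q(z)$ is bijective for all $q\in\cP_c$.
\item Each $Y_{<c}$ is a coadmissible $D(L)$-module.
\item $\bigcap_cY_{\geq c}=0$.
\end{enumerate}
\end{definition}

If $q\in\cP_c$ kills $Y_{<c}$, then $Y_{<c}=\ker q(z)$ and $Y_{\geq c}=q(z)Y$. So the decomposition is unique and functorial, and $Y_{\geq c}$ decreases with $c$. The two projections are continuous, by the open mapping theorem applied to the bijection $Y_{<c}\oplus Y/Y_{<c}\to Y$, $(a,b)\mapsto a+q(z)b$.

\begin{lemma}\label{verma}
If $W$ is $z$-finite, every subquotient of $\Ind_P^GW$ in $\Sh(G/P)$ has a good costalk. The $z$-finite part of $\widehat{\Delta(W)}$ is $\Delta(W)$.
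\end{lemma}

\begin{proof}
Write $\Delta=\Delta(W)$. Choose a frame with $\cL$ graded, and a homogeneous basis $y_1,\dots,y_r$ of $\cL\cap\fru^-$. Define $k(\alpha)$ by $y^\alpha\in U(\fru^-)_{k(\alpha)}$.

The right $D_n(P)$-module $B_n$ consists of the series $\sum p^{n|\alpha|}y^\alpha b_\alpha$ with $b_\alpha\to0$ in $D_n(P)$. The module $N=D_n(P)\otimes_{D(P_0)}W'$ is finitely presented. So $B_n\otimes_{A_0}\Delta=B_n\otimes_{D_n(P)}N$ has the same description with $b_\alpha\in N$. By proposition \ref{costalk}(b),
\[ \widehat\Delta=\Big\{\sum_\alpha y^\alpha\otimes w_\alpha:\ p^{-n|\alpha|}w_\alpha\to0\text{ in }W'\text{ for every }n\Big\}. \]
Its topology is given by the seminorms $\sup_\alpha\|p^{-n|\alpha|}w_\alpha\|$, where $\|\cdot\|$ runs over the continuous seminorms of $W'$. The finite sums form $\Delta$.

Let $\Lambda\subseteq\End(W')$ be the finite dimensional algebra generated by $z$. A bounded sequence $(a_k)$ in $\Lambda$ acts continuously on $\widehat\Delta$ by $w_\alpha\mapsto a_{k(\alpha)}w_\alpha$. Uniform convergence of such sequences implies pointwise convergence of the operators. By density of $\Delta$, the element $z$ acts on $\widehat\Delta$ as the sequence $(p^kz)$.

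Fix $c$. Let $\epsilon_k\in\Lambda$ be the idempotent of the largest factor of $\Lambda$ on which the eigenvalues of $p^kz$ have valuation at least $c$. Let $\epsilon$ be the projector defined by $(\epsilon_k)$. We have $\epsilon_k=1$ for large $k$. So $(1-\epsilon)\widehat\Delta$ is a direct summand of a finite sum of modules $U(\fru^-)_k\otimes W'$. It is therefore contained in $\Delta$ and coadmissible over $D(L)$, and its subspace topology is the canonical one. It is killed by an element of $\cP_c$.

Let $q\in\cP_c$, and let $r_j$ be the Taylor polynomials of $1/q$ at $0$. The Taylor series has radius of convergence greater than $|p|^c$. Hence
\[ r_j(p^kz)\epsilon_k\longrightarrow q(p^kz)^{-1}\epsilon_k\qquad(j\to\infty), \]
and the convergence is uniform in $k$ because $p^kz\to0$ in $\Lambda$. Thus $q(z)$ is invertible on $\epsilon\widehat\Delta$. This proves (S1) for $\widehat\Delta$, with $\widehat\Delta_{<c}=(1-\epsilon)\widehat\Delta$, and it proves the last assertion of the lemma.

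If $q$ kills $\widehat\Delta_{<c}$, then $r_j(z)q(z)\to\epsilon$ pointwise. So every closed $z$-stable subspace of $\widehat\Delta$ is stable under $\epsilon$. It is then also stable under $q(z)^{-1}\epsilon=\lim r_j(z)\epsilon$, for every $q\in\cP_c$.

By proposition \ref{costalk}(a), the costalk of a subquotient of $\Ind_P^GW$ is $Y_1/Y_2$ for closed submodules $Y_2\subseteq Y_1\subseteq\widehat\Delta$. The previous paragraph gives (S1) for $Y_1/Y_2$. Property (S2) holds because each $Y_i\cap\widehat\Delta_{<c}$ is closed in $\widehat\Delta_{<c}$. For (S3), note that $\Lambda$ has finitely many idempotents, and that for fixed $k$ we have $\epsilon_k=0$ once $c$ is large. So $(1-\epsilon)y\to y$ as $c\to\infty$. If $(1-\epsilon)y\in Y_2$ for all $c$, it follows that $y\in Y_2$.
\end{proof}

\begin{lemma}\label{psi}
Every $\Pi\in\cS^P$ has a good costalk $Y$, and each $Y_{<c}$ is stable under $D(P)$. The functor
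\[ \Psi(\Pi)=\bigcup_cY_{<c} \]
is exact and faithful on $\cS^P$, and takes values in $\cO^P_\adm$.
\end{lemma}

\begin{proof}
We first show that goodness passes to extensions. Let $0\to Y^1\to Y\to Y^2\to0$ be exact, with $Y^1$ and $Y^2$ good. Condition (S1) is equivalent to the statement that $Y\to\cP_c^{-1}Y$ is surjective, with kernel killed by a single $q\in\cP_c$; the complement is then $q(z)Y$. Localization is exact. So the snake lemma gives (S1) for $Y$, and shows that the sequence stays exact on the parts $<c$ and $\geq c$. Properties (S2) and (S3) follow. By lemma \ref{verma}, all objects of $\cS^P$ have good costalks.

Next we claim that
\[ Y_{<c}=\{y\in Y:\ (p^cz^{-1})^jy\to0\text{ as }j\to+\infty\}. \]
For a $z$-finite vector $y$, the two conditions are equivalent by linear algebra. Now let $y$ belong to the right side, and let $c'\geq c$. The projection $y'$ of $y$ to $Y_{<c'}$ also belongs to the right side, by continuity. So $y'\in Y_{<c}$. Hence $y'$ is the projection of $y$ to $Y_{<c}$ and does not depend on $c'$. By (S3) we get $y=y'$, which proves the claim.

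For $g\in P$ and $y\in Y_{<c}$ we have
\[ (p^cz^{-1})^jgy=(z^{-j}gz^j)(p^cz^{-1})^jy\to0, \]
since a convergent sequence in $G$ acts equicontinuously on $\Pi'$. So the closed subspace $Y_{<c}$ is stable under $P$, and hence under $D(P)$. As $\frg_iY_{<c}\subseteq Y_{<c-i}$, the space $\Psi(\Pi)$ is a $D(\frg,P)$-module.

The functor $\Psi$ is exact by the first paragraph and proposition \ref{costalk}(a). It is faithful by (S3) and the same proposition. It sends $\Ind_P^GW$ to $\Delta(W)$, so it takes values in $\widetilde\cO$. By (S2) it takes values in $\cO^P_\adm$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{equivalence}
The functors $\cF$ and $\Psi$ are quasi-inverse anti-equivalences between $\cO^P_\adm$ and $\cS^P$.
\end{theorem}

\begin{proof}
By proposition \ref{costalk}(c), we have $\Hom(\Pi,\cF(X))=\Hom(X,\Psi(\Pi))$ for $X\in\widetilde\cO$ and $\Pi\in\cS^P$. We must show that the two adjunction maps are isomorphisms on $\cO^P_\adm$ and on $\cS^P$.

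Fix a Fr\'echet--Stein presentation $D(L_0)=\varprojlim D_n(L)$ for a compact open subgroup $L_0\subseteq L$. For $X\in\widetilde\cO$, consider the maps
\[ \kappa_X:D_n(L)\otimes_{D(L_0)}X_{<c}\to D_n(L)\otimes_{D(L_0)}\widehat X_{<c}. \]
Both sides are exact functors of $X$.

Suppose first that $X$ is a submodule of $\Delta=\Delta(W)$. By theorem \ref{exactness} and proposition \ref{costalk}, $\widehat X$ is the closure of $X$ in $\widehat\Delta$. Applying the continuous projection, we see that $\widehat X_{<c}$ is the closure of $X_{<c}$ in $\Delta_{<c}$. By flatness, both sides of $\kappa_X$ are submodules of $D_n(L)\otimes_{D(L_0)}\Delta_{<c}$. The first is closed, and dense in the second. So $\kappa_X$ is bijective. By the five lemma, $\kappa_X$ is bijective for all $X\in\widetilde\cO$.

If $X\in\cO^P_\adm$, then $X_{<c}$ and $\widehat X_{<c}$ are both coadmissible. Passing to the limit over $n$ gives $X_{<c}=\widehat X_{<c}$. Hence $X\to\Psi\cF(X)$ is an isomorphism.

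Finally, let $\Pi\in\cS^P$. Applying $\Psi$ to $\Pi\to\cF\Psi(\Pi)$ gives a left inverse of the isomorphism $\Psi(\Pi)\to\Psi\cF\Psi(\Pi)$, and hence an isomorphism. Since $\Psi$ is exact and faithful, $\Pi\to\cF\Psi(\Pi)$ is an isomorphism.
\end{proof}

\subsection{Relation to category \texorpdfstring{$\cO^{\frb,\infty}_\alg$}{O b infinity alg}}

\begin{corollary}\label{finite-rank}
$\cF$ is an anti-equivalence from $\cO^{P,\infty}$ onto the Serre subcategory of $\Sh(G/P)$ generated by the $\Ind_P^GW$ with $W$ finite dimensional.
\end{corollary}

\begin{proof}
We show that $\cO^{P,\infty}$ is the Serre subcategory of $\cO^P_\adm$ generated by the $\Delta(W)$ with $\dim W<\infty$. An object $X$ of the latter is finitely generated over $U(\frg)$, and each $X_{<c}$ is finite dimensional. By lemma \ref{psi}, $X_{<c}$ is a $D(P)$-submodule of $\cF(X)'$. Its matrix coefficients are therefore locally analytic, so $X\in\cO^{P,\infty}$.

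Conversely, an object of $\cO^{P,\infty}$ is a quotient of $U(\frg)\otimes_{U(\frp)}N$ for a finite dimensional locally analytic representation $N$ of $P$. It suffices to show that $U$ acts trivially on $N$ when $N$ is irreducible. Since $\fru N_{<c}\subseteq N_{<c-1}$, the $\fru$-invariants of $N$ are nonzero, so they are all of $N$. Then an open subgroup of $U$ acts trivially. Its conjugates by the powers of $z$ cover $U$.
\end{proof}

Now let $G$ be split, with Borel subgroup $B$ and split maximal torus $T$. For each logarithm on $T$, \cite{AS} constructs a functor $\Lift(-,\log):\cO^{\frb,\infty}_\alg\to\cO^{B,\infty}$ which preserves the underlying $\frg$-module. One logarithm already accounts for all extensions of sheaves, in the following sense.

\begin{corollary}\label{logs}
Fix a logarithm. Let $\Pi$ belong to the Serre subcategory of $\Sh(G/B)$ generated by the $\Ind_B^G\chi$, for locally algebraic characters $\chi$ of $T$. Then $\Pi$ embeds into $\cF^G_{B,\log}(M,V)$ for some $M\in\cO^{\frb,\infty}_\alg$ and some finite dimensional smooth $V$.
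\end{corollary}

\begin{proof}
By corollary \ref{finite-rank}, $\Pi=\cF(X)$ with $X\in\cO^{B,\infty}$. The underlying $\frg$-module $M$ is an iterated extension of subquotients of Verma modules with algebraic weights, so it lies in $\cO^{\frb,\infty}_\alg$. Let $\rho$ and $\rho_{\log}$ be the actions of $B$ on $X$ and on $\Lift(M,\log)$.

The algebra $R=\End_\frg(M)$ is finite dimensional, and it commutes with $\rho_{\log}$ because $\Lift$ is a functor. Hence $\sigma(b)=\rho(b)\rho_{\log}(b)^{-1}$ defines a homomorphism $B\to R^\times$. It is smooth: near $1$, both actions are given by the exponential on a finite dimensional generating $\frb$-submodule of $M$.

Let $B$ act on $R$ by left multiplication through $\sigma$. Then $m\otimes r\mapsto r(m)$ is an equivariant surjection $\Lift(M,\log)\otimes R\to X$. Take $V=R'$ and apply $\cF$.
\end{proof}

\part*{Part II}

\section{Modules over \texorpdfstring{$D(\frg,H)$}{D(g,H)} at finite level}

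Let $H$ be any subgroup of a locally analytic group $G$. Fix a frame and an integer $n\geq1$. We pass from $A_0$ to $B_n$ in two steps, completing first along $H$ and then transversally.

\subsection{An intermediate ring}

\begin{para}
Let $S\subseteq U_n^\circ$ be the $p$-adic completion of $\mathscr O_E\otimes U(\frh\cap p^n\cL)$. With $y_i$ as in \ref{pbw}, put $x_i=p^ny_i$ and
\[ R_k=\bigoplus_{|\alpha|\leq k}Sx^\alpha,\qquad R=\bigcup_kR_k. \]
By the Poincar\'e--Birkhoff--Witt theorem, $R_k$ is the closed $\mathscr O_E$-span of the products of elements of $p^n\cL$ having at most $k$ factors outside $\frh$. Hence $R_kR_l\subseteq R_{k+l}$, each $R_k$ is stable under conjugation by $H_0$, and $R_k=\bigoplus_{|\alpha|\leq k}x^\alpha S$. The $p$-adic completion of the ring $R$ is $U_n^\circ$. Put $\gr R=\bigoplus_kR_k/R_{k-1}$.
\end{para}

\begin{lemma}\label{noetherian}
Every homogeneous left or right ideal of $\gr R$ is finitely generated. In particular, $R$ is noetherian.
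\end{lemma}

\begin{proof}
Each $R_k/R_{k-1}$ is finite free over $S$, so it is torsion free and $\varpi$-adically complete. The ring $\gr R/\varpi$ is a commutative polynomial ring over $\mathscr O_E/\varpi$, because the Lie bracket of $p^n\cL$ vanishes modulo $p$.

Let $I$ be a homogeneous left ideal, and let $I^{(j)}$ be the image of $\{a:\varpi^ja\in I\}$ in $\gr R/\varpi$. These ideals are finitely generated and increase with $j$, so they are constant for $j\geq j_0$, say. For each $j\leq j_0$, choose finitely many homogeneous elements $\varpi^ja\in I$ such that the classes of the $a$ generate $I^{(j)}$. Successive approximation modulo powers of $\varpi$ expresses each homogeneous element of $I$ in terms of the chosen ones. The process converges because the coefficients stay in fixed degrees. Right ideals are treated in the same way.
\end{proof}

\subsection{Flatness and nonvanishing}

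\begin{theorem}\label{flatness}
The rings $B_n$ and $D_n$ are flat over $A_0=D(\frg,H_0)$.
\end{theorem}

\begin{proof}
Consider the subring
\[ A_n=\bigoplus_\alpha D_n(H)x^\alpha=\bigoplus_{h\in H_0/H_n}R[1/p]\,\delta_h \]
of $B_n$. By the first description and \ref{pbw}, $A_n=D_n(H)\otimes_{D(H_0)}A_0$ as a right $A_0$-module. Hence
\begin{equation}\label{step-one}
A_n\otimes_{A_0}X=D_n(H)\otimes_{D(H_0)}X,
\end{equation}
which is exact in $X$.

By the second description, $B_n=U_n\otimes_{R[1/p]}A_n$ as a right $A_n$-module. The completion of a noetherian ring at a central element is flat over that ring \cite[3.2.3]{Be}. So $U_n$ is flat over $R[1/p]$ by lemma \ref{noetherian}, and $B_n$ is flat over $A_n$. Finally, $D_n$ is free over $B_n$.
\end{proof}

\begin{proposition}\label{nonvanishing}
Let $X$ be an $A_0$-module with $D_n(H)\otimes_{D(H_0)}X\neq0$. Then $D_m\otimes_{A_0}X\neq0$ for some $m$.
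\end{proposition}

\begin{proof}
By theorem \ref{flatness} we may assume that $X$ is generated by one element $\xi$. By \eqref{step-one}, the module $N=A_n\otimes_{A_0}X$ is nonzero. Put $N_0=\sum_{h\in H_0}S\delta_h\xi\subseteq N$ and $N_k=R_kN_0$. Since $H_n\subseteq S$, the $S$-module $N_0$ is finitely generated. So $N_0\neq pN_0$ by Nakayama's lemma.

By lemma \ref{noetherian}, the $p$-power torsion of the finitely generated graded module $\bigoplus_kN_k/N_{k-1}$ is killed by some $p^c$. Let $\Gamma=\sum_kp^{ck}N_k$. We claim that $\Gamma\cap N_0[1/p]=N_0$. Write an element of the left side as $\sum_{k\leq l}p^{ck}v_k$, with $v_k\in N_k$ and $l$ minimal. If $l\geq1$, then $v_l$ is torsion modulo $N_{l-1}$. So $p^cv_l\in N_{l-1}$, contradicting minimality. This proves the claim, and it follows that $N_0\not\subseteq p\Gamma$.

The lattice $\Gamma$ spans $N$ and is stable under $S$, $H_0$ and $p^{n+c}\cL$. So $D_n(H)$ and $U_{n+c}$ act on the Banach space $\widetilde N=(\varprojlim\Gamma/p^j\Gamma)[1/p]$. The two actions agree on $U(\frh)$, and hence on its closure in $U_{n+c}$. Therefore $\widetilde N$ is a $B_{n+c}$-module, and $X\to\widetilde N$ is $A_0$-linear. This map is nonzero because $N_0\not\subseteq p\Gamma$. Hence $B_{n+c}\otimes_{A_0}X\neq0$, and we may take $m=n+c$.
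\end{proof}

\section{Failure of flatness and coherence}

\begin{theorem}\label{failure}
Let $G$ be compact. Suppose that $\frg$ contains an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e,h\in\frh$. Let $\cR$ be a ring with $D(\frg,H)\subseteq\cR\subseteq D(G)_H$. Then $\cR$ is not coherent. If $H$ is not open, then $D(G)$ is not flat over $\cR$.
\end{theorem}

We construct a left ideal $J$ with two generators and an element $a$ such that $a$ satisfies too many independent relations modulo $J$. Fix a frame with $G_0=G$. Let $\frs$ be the span of the triple, and let $\Omega=4fe+h^2+2h$ be its Casimir element.

\subsection{A linear equation}

\begin{para}
Choose $s\geq2$ with $p^sh\in p^3\cL$. Put $\gamma=\exp(p^sh)\in H$ and $u=\exp(2p^s)\in\mathbb Z_p^\times$. Let $\mathscr A$ be the ring of rigid analytic functions on the disc $|t-1|<1$ over $E$. The Amice transform and the map $\mathbb Z_p\to H$, $x\mapsto\gamma^x$, give a continuous homomorphism $\mathscr A\to D(H)$. We denote it by $\theta\mapsto\theta(\gamma)$. It sends $t$ to $\delta_\gamma$ and $\log t$ to $p^sh$. Its image commutes with $h$ and $\Omega$, and
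\begin{equation}\label{commute}
\theta(\gamma)\,e=e\,\theta(u\gamma),\qquad f\,\theta(\gamma)=\theta(u\gamma)\,f.
\end{equation}

For each $n\geq1$, choose an open normal subgroup $H^{(n)}\subseteq H$ modulo which the order of $\gamma$ is divisible by $p^n$. Put
\[ d_n=[H:H^{(n)}],\qquad I=\{(n,k):\ n\geq1,\ 1\leq k\leq nd_n\}. \]
For $i=(n,k)\in I$, let $q_i^\pm(t)=\Phi_{p^n}(u^{\mp k}t)$, where $\Phi_{p^n}$ is the cyclotomic polynomial. For either sign, the roots of the $q_i^\pm$ are simple and pairwise distinct, and only finitely many lie in any closed subdisc. By Lazard's theorem \cite{La}, there is a function $\theta^\pm\in\mathscr A$ with simple zeros at these roots and no other zeros. Put $\theta_i^\pm=\theta^\pm/q_i^\pm$. Thus $\theta_i^\pm$ is a unit modulo $q_i^\pm$, and it is divisible by $q_j^\pm$ for $j\neq i$.

Any sequence in a Fr\'echet space tends to zero after multiplication by suitable nonzero scalars. So we can choose $c_i\in E^\times$ such that
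\[ a=\sum_{i=(n,k)\in I}c_i\,e^{2k}\theta_i^-(\gamma) \]
converges in $D(H)$. We define
\begin{gather*}
J=A_0\theta^-(\gamma)+A_0\Omega,\qquad b_i=f^k\theta_i^+(\gamma)\in A_0,\\
K=\{x\in D(G):\ xa\in D(G)J\}.
\end{gather*}
The left ideal $K$ is closed, because $D(G)J$ is finitely generated.
\end{para}

\begin{lemma}\label{relations}
We have $b_ia\in J$ for all $i\in I$.
\end{lemma}

\begin{proof}
Let $i=(n,k)$. By \eqref{commute}, the term of index $j=(n',k')$ in $\theta_i^+(\gamma)a$ is
\[ c_j\,e^{2k'}\theta_i^+(u^{2k'}\gamma)\theta_j^-(\gamma). \]
If $j\neq i$, then $\theta_i^+(u^{2k'}t)$ is divisible by $q_j^+(u^{2k'}t)=q_j^-(t)$. So the sum of these terms lies in the closed left ideal $D(H)\theta^-(\gamma)$ of $D(H)$, which is contained in $J$.

It remains to show that $f^ke^{2k}w=0$, where $w$ is the class of $\theta_i^+(u^{2k}\gamma)\theta_i^-(\gamma)$ in $A_0/J$. This class is killed by $\Omega$ and by $q_i^-(\gamma)$. Since $q_i^-$ divides $\log(u^kt)$, we have $hw=-2kw$. On a vector of $h$-weight $2l$ which is killed by $\Omega$, the element $fe$ acts by $-l(l+1)$. Therefore
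\[ f^ke^{2k}w=\prod_{l=0}^{k-1}\big({-l(l+1)}\big)\cdot e^kw=0.\qedhere \]
\end{proof}

\subsection{Independence of the relations}

\begin{lemma}\label{tests}
Let $i=(n,k)\in I$, and let $m\geq1$ satisfy $H_m\subseteq H^{(n)}$. There is a continuous $D(G)$-linear map $\tau_i:K\to E[G/G_mH^{(n)}]$ such that:
\begin{enumerate}[(a)]
\item $\tau_i(K\cap D(G)_H)$ lies in the $d_n$-dimensional subspace $E[H/H^{(n)}]$;
\item $\tau_i(b_j)\neq0$ if and only if $j=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the $\frs$-module with basis $(v_l)_{l\in\mathbb Z}$ and
\[ hv_l=2lv_l,\qquad ev_l=v_{l+1},\qquad fv_l=-l(l-1)v_{l-1}. \]
It is killed by $\Omega$, and the $v_l$ with $l\geq1$ span a submodule $N_+$. Let $M$ be the $\frs$-module with basis $(w_l)_{l\geq0}$ and the same formulas, except that $ew_0=fw_0=0$ and $fw_1=w_0$. The map $w_0\mapsto0$, $w_l\mapsto v_l$ for $l\geq1$, has image $N_+$ and gives an exact sequence
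\[ 0\to Ew_0\to M\to N. \]
By theorem \ref{flatness} for the trivial subgroup, $D_m$ is flat over $U(\frg)$, and hence over $U(\frs)$. So the sequence
\begin{equation}\label{test-sequence}
0\to D_m/D_m\frs\to D_m\otimes_{U(\frs)}M\to D_m\otimes_{U(\frs)}N
\end{equation}
of finitely generated $D_m$-modules is exact.

Let $\omega$ be the order of $\gamma$ modulo $G_m$. It is divisible by $p^n$. Put $\pi(t)=(t^\omega-1)/\Phi_{p^n}(t)$. For a vector $v$ of weight $2l$ in $M$ or $N$, define
\[ [v]=\pi(u^{-l}\gamma)\otimes v. \]
By \eqref{commute}, $v\mapsto[v]$ is $\frs$-linear. In $D_m$, the element $u^{-l\omega}\delta_\gamma^\omega$ is the exponential series of $\omega p^s(h-2l)$, so it fixes $1\otimes v$. Hence $\Phi_{p^n}(u^{-l}\gamma)[v]=0$. In particular, $q_i^-(\gamma)$ kills $[v_{-k}]$ and $q_i^+(\gamma)$ kills $[w_k]$.

Choose $\eta\in\mathscr A$ with $c_i\theta_i^-\eta\equiv1$ modulo $q_i^-$. The vector $\eta(\gamma)[v_{-k}]$ is killed by $J$, and
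\[ a\,\eta(\gamma)[v_{-k}]=e^{2k}[v_{-k}]=[v_k]. \]
So every $x\in K$ kills $[v_k]$. By \eqref{test-sequence}, $x[w_k]$ then lies in $D_m/D_m\frs$. Let $\tau_i(x)$ be its image under
\[ D_m/D_m\frs\to D_m/D_m\frg=E[G/G_m]\to E[G/G_mH^{(n)}]. \]
The map $\tau_i$ is continuous and $D(G)$-linear.

The decomposition $D_m=\bigoplus_g\delta_gB_m$ splits \eqref{test-sequence} into a direct sum of sequences. If $x\in D(G)_H$, then $x[w_k]$ lies in the summand belonging to $B_m$. This proves (a).

If $j\neq i$, then $q_i^+$ divides $\theta_j^+$, so $b_j[w_k]=0$. On the other hand, $b_i[w_k]=\theta_i^+(u^k\gamma)[f^kw_k]$, and $f^kw_k$ is a nonzero multiple of $w_0$. So $\tau_i(b_i)$ is a nonzero multiple of the image of $\theta_i^+(u^k\gamma)\pi(\gamma)$ in $E[H/H^{(n)}]$. The function $\theta_i^+(u^kt)\pi(t)$ does not vanish at the primitive $p^n$-th roots of unity, and these are eigenvalues of $\gamma$ on $E[H/H^{(n)}]$. This proves (b).
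\end{proof}

\begin{proof}[Proof of theorem \ref{failure}]
Let $K_\cR\subseteq K\cap D(G)_H$ be the kernel of the map $\cR\to\cR/\cR J$, $x\mapsto xa$. It contains all $b_i$, by lemma \ref{relations}.

Suppose that $\cR$ is coherent. Then $K_\cR$ is generated by finitely many elements, say $r$. Fix $n$ and a suitable $m$. By lemma \ref{tests}, the maps $\tau_{(n,k)}$ give $nd_n$ linearly independent $\cR$-linear maps $K_\cR\to E[H/H^{(n)}]$. The space of all such maps has dimension at most $rd_n$. This is a contradiction for $n>r$.

Now suppose that $H$ is not open and that $D(G)$ is flat over $\cR$. Then $K=D(G)K_\cR$. For each $n$, choose $m$ so large that $H_m\subseteq H^{(n)}$ and $[G:G_mH]\geq nd_n$, and use it to define the maps $\tau_{(n,k)}$. Choose elements $g_{(n,k)}$, for $1\leq k\leq nd_n$, in distinct cosets of $G_mH$. For suitable $c_i'\in E^\times$, the series
\[ x=\sum_{i\in I}c_i'\,\delta_{g_i}b_i \]
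converges to an element of $K$, and $\tau_i(x)=c_i'\delta_{g_i}\tau_i(b_i)$. For fixed $n$, these $nd_n$ vectors are nonzero and have disjoint supports. So they are linearly independent.

On the other hand, we can write $x=\sum_{l=1}^r\mu_lx_l$ with $\mu_l\in D(G)$ and $x_l\in K_\cR$. Then all $\tau_{(n,k)}(x)$ lie in $\sum_l\mu_lE[H/H^{(n)}]$, which has dimension at most $rd_n$. This is again a contradiction for $n>r$.
\end{proof}

\begin{corollary}\label{reductive-failure}
Let $P$ be a proper parabolic subgroup of a connected reductive group $G$. Then $D(\frg,P)$, $D(G)_P$ and $D(G)$ are not coherent, and $D(G)$ is flat over neither $D(\frg,P)$ nor $D(G)_P$. The same holds for $(G_0,G_0\cap P)$, for every compact open subgroup $G_0$.
\end{corollary}

\begin{proof}
Grade $\frg$ by a cocharacter so that $\frp=\bigoplus_{i\geq0}\frg_i$, and take $0\neq e\in\frg_i$ with $i>0$. By the graded form of the Jacobson--Morozov theorem, $e$ belongs to an $\mathfrak{sl}_2$-triple with $h\in\frg_0$. The statements for $G_0$ follow from theorem \ref{failure}, applied to $H=G_0\cap P$ and to $H=G_0$.

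Each of the three rings $\cR$ attached to $G$ is free over its counterpart $\cR_0$ attached to $G_0$. Coherence descends along faithfully flat extensions, so $\cR$ is not coherent. If $D(G)$ were flat over $\cR=D(\frg,P)$ or $\cR=D(G)_P$, it would be flat over $\cR_0$. So would be its direct summand $D(G_0)$, which we have excluded.
\end{proof}

\begin{thebibliography}{ABW}

\bibitem[AH]{AH} N.~Abe and F.~Herzig, \emph{On the irreducibility of $p$-adic Banach principal series of $p$-adic reductive groups}, arXiv:2303.13287.

\bibitem[AS]{AS} S.~Agrawal and M.~Strauch, \emph{From category $\cO^\infty$ to locally analytic representations}, arXiv:2011.12370.

\bibitem[Ar1]{Ar} K.~Ardakov, \emph{Equivariant $\mathcal D$-modules on rigid analytic spaces}, Ast\'erisque 423 (2021).

\bibitem[Ar2]{Ar2} K.~Ardakov, \emph{Induction equivalence for equivariant $\mathcal D$-modules on rigid analytic spaces}, Represent. Theory 27 (2023).

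\bibitem[ABW]{ABW} K.~Ardakov, A.~Bode and S.~Wadsley, \emph{$\widehat{\mathcal D}$-modules on rigid analytic spaces III: weak holonomicity and operations}, Compos. Math. 157 (2021).

\bibitem[ArS]{ArS} K.~Ardakov and T.~Schmidt, \emph{Irreducibility results for equivariant $\mathcal D$-modules on rigid analytic spaces}, arXiv:2501.07667.

\bibitem[AsSt]{AsSt} A.~Ash and G.~Stevens, \emph{$p$-adic deformations of arithmetic cohomology}, preprint (2008).

\bibitem[Be]{Be} P.~Berthelot, \emph{$\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).

\bibitem[Co]{Co} P.~Colmez, \emph{Repr\'esentations de $\mathrm{GL}_2(\mathbb Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010).

\bibitem[Em]{Em} M.~Emerton, \emph{Locally analytic vectors in representations of locally $p$-adic analytic groups}, Mem. Amer. Math. Soc. 248 (2017).

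\bibitem[Fe]{Fe} C.~T.~F\'eaux de Lacroix, \emph{Einige Resultate \"uber die topologischen Darstellungen $p$-adischer Liegruppen auf unendlich dimensionalen Vektorr\"aumen \"uber einem $p$-adischen K\"orper}, Schriftenreihe Math. Inst. Univ. M\"unster (3) 23 (1999).

\bibitem[Ko]{Ko} J.~Kohlhaase, \emph{Invariant distributions on $p$-adic analytic groups}, Duke Math. J. 137 (2007).

\bibitem[La]{La} M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES 14 (1962).

\bibitem[Or]{Or} S.~Orlik, \emph{On some properties of the functors $\cF^G_P$ from Lie algebra to locally analytic representations}, arXiv:1802.07514.

\bibitem[OS1]{OS} S.~Orlik and M.~Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015), 99--157.

\bibitem[OS2]{OS2} S.~Orlik and M.~Strauch, \emph{Category $\cO$ and locally analytic representations}, arXiv:1412.5270.

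\bibitem[Sc]{Sc} T.~Schmidt, \emph{Verma modules over $p$-adic Arens--Michael envelopes of reductive Lie algebras}, arXiv:1008.3897.

\bibitem[ScSt]{ScSt} T.~Schmidt and M.~Strauch, \emph{Dimensions of some locally analytic representations}, arXiv:1409.7998.

\bibitem[ST]{ST} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).

\end{thebibliography}

\end{document}
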